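\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}_p}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bN}{\mathbf N}
\newcommand{\bC}{\mathbf C}
\newcommand{\bO}{\mathbf O}

\title{A sharp bound on the number of lifts of a Brauer character\\ in a non-nilpotent block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd prime, and let $\varphi$ be an irreducible Brauer character, with vertex $Q$, of a $p$-solvable group $G$. Cossey proved that $\varphi$ has at most $|Q:Q'|$ lifts when $|G|$ is odd. We show, with no assumption on $|G|$, that $\varphi$ has at most $\frac{2p-1}{p^2}|Q:Q'|$ lifts unless its block is nilpotent. The constant is best possible for every odd $p$, even among groups of odd order. If $Q$ is abelian or lies in $\bO_{p',p}(G)$, we show further that the number of lifts lies between a natural lower bound $m$ and $2^jm$, where $|Q:Q'|=p^jm$.
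\end{abstract}

\section{Introduction}

Let $G$ be a finite $p$-solvable group and let $\varphi\in\IBr(G)$. Write $L_\varphi$ for the set of lifts of $\varphi$, that is, the characters in $\Irr(G)$ that agree with $\varphi$ on $p$-regular elements. By the Fong--Swan theorem this set is not empty, and we are concerned with its size.

There are subgroups $W$ having a Brauer character of $p'$-degree that induces $\varphi$, and their Sylow $p$-subgroups are the vertices of $\varphi$. Let $Q$ be a vertex. Cossey \cite{C} proved that $|L_\varphi|\ge |W:W'|_p$ for a particular such $W$, the normal nucleus. His main theorem is that
\begin{equation}\label{cossey}
|L_\varphi|\le |Q:Q'|
\end{equation}
when $|G|$ is odd, and he asked whether that hypothesis is needed. For odd $p$, the bound (\ref{cossey}) was obtained by Cossey, Lewis and Navarro \cite{CLN} when $Q$ is normal or abelian, and by Cossey and Lewis \cite{CL1} when $Q\le\bO_{p',p}(G)$. Further cases are treated in \cite{ZCJ} and, for $p=2$, in \cite{JW}.

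If the block of $\varphi$ is nilpotent, then (\ref{cossey}) is an equality, by the theorem of Brou\'e and Puig \cite{BP}. For blocks of solvable groups with abelian defect groups, Cossey and Lewis \cite{CL2} determined exactly when equality holds.

We will show that outside nilpotent blocks, (\ref{cossey}) can be improved considerably. Let $m_\varphi$ be the largest value of $|W:W'|_p$ over all subgroups $W$ as above. It divides $|Q:Q'|$. Our first result applies in the situations of \cite{CL1} and \cite{CLN}, and it shows that the lower bound is the one of the right order of magnitude.

\begin{theorem}\label{A}
Let $p$ be odd, let $G$ be $p$-solvable, and let $\varphi\in\IBr(G)$ have vertex $Q$. Suppose that $Q$ is abelian or that $Q\le\bO_{p',p}(G)$. If $|Q:Q'|=p^jm_\varphi$, then
$$m_\varphi\le |L_\varphi|\le 2^jm_\varphi .$$
\end{theorem}

For all $j$ and all odd $p$ there are examples with $|L_\varphi|=(2-\frac1p)^jm_\varphi$, so the base $2$ cannot be replaced by a smaller absolute constant. Our main result makes no assumption on the vertex.

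\begin{theorem}\label{B}
Let $p$ be odd, let $G$ be $p$-solvable, and let $\varphi\in\IBr(G)$ have vertex $Q$. If the block of $\varphi$ is not nilpotent, then
$$|L_\varphi|\le \frac{2p-1}{p^2}\,|Q:Q'| .$$
For every odd $p$, equality occurs in a group of odd order.
\end{theorem}

Together with \cite{BP}, this says that for odd $p$ the ratio $|L_\varphi|/|Q:Q'|$ is either $1$ or at most $(2p-1)/p^2$. The proofs reduce the problem to counting systems of imprimitivity of a simple module. These systems are points of a variety defined by quadratic equations, and the factor $2$ comes from B\'ezout's theorem.

\section{Properties of inducing idempotents}

In this section we translate the counting of lifts into a question about idempotents. From now on $p$ is odd, all groups are finite and $p$-solvable, $k$ is an algebraically closed field of characteristic $p$, and
$$c=\frac{2p-1}{p^2}.$$
We write $\Lin(G)$ for the group of linear complex characters of $G$ of $p$-power order. It has order $|G:G'|_p$, and its members are determined by their restrictions to a Sylow $p$-subgroup. A subgroup as a superscript denotes fixed points, and $\Tr$ is the relative trace. Our general references are \cite{I18}, \cite{N98} and \cite{T}.

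By a \emph{twisted $G$-module} we mean a nonzero finite-dimensional $k$-space $V$ with an action of $G$ on $A=\End_k(V)$ by algebra automorphisms. Such an action comes from a module for a central extension of $G$ by a cyclic $p'$-group that acts by scalars. The words simple, induced, vertex and source refer to that module, and $p$-subgroups of $G$ are identified with their unique lifts to the extension. If $V$ is simple, then $\bO_p(G)$ acts trivially and $(\dim V)^2\le |G|$. In particular, a simple $V$ can be induced from the trivial subgroup only if $G=1$.

Let $V$ be simple. Call a nonzero idempotent $e\in A$ \emph{inducing} if its distinct $G$-conjugates are pairwise orthogonal. Their sum lies in $A^G=k$, so it is $1$. Hence $V$ is induced from the simple module $eV$ of the stabilizer $G_e$. Conversely, every expression of $V$ as an induced module arises in this way.

We say that $e$ has \emph{$p'$-rank} if $p\nmid\dim eV$. In that case the Sylow $p$-subgroups of $G_e$ are vertices of $V$. By Huppert's theorem, every simple module of a $p$-solvable group is induced from one of $p'$-dimension. So for every inducing $e$ there is an inducing $f$ of $p'$-rank with $G_f\le G_e$. Let $m(G,V)$ be the largest value of $|\Lin(G_f)|$ over the inducing idempotents $f$ of $p'$-rank.

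\begin{lemma}\label{link}
Let $e$ and $f$ be inducing idempotents, and put $D=G_e\cap G_f$.

{\rm(a)} $eA^Df=k\,ef$.

{\rm(b)} If $ef\ne0$, then $D$ contains a vertex of $V$. Moreover, if $e'$ and $f'$ are conjugates of $e$ and $f$ with $e'f'\neq0$, then the pair $(e',f')$ is conjugate to $(e,f)$.
\end{lemma}

\begin{proof}
For $a\in eA^Df$, the element $\Tr_D^G(a)$ is a scalar $z$. Since $D$ is the stabilizer of $(e,f)$, the product $e'\Tr_D^G(a)f'=z\,e'f'$ equals $a$ if $(e',f')=(e,f)$, and is zero if $(e',f')$ is not conjugate to $(e,f)$. This proves (a). If $a=ef\ne0$, then $z=1$, and (b) follows, the first part by Higman's criterion.
\end{proof}

Consider pairs $(e,\lambda)$ with $e$ inducing of $p'$-rank and $\lambda\in\Lin(G_e)$. We call a family of such pairs $(e_i,\lambda_i)$ \emph{separated} if, whenever $i\ne j$ and $g\in G$ satisfy $e_i\cdot{}^ge_j\ne0$, the characters $\lambda_i$ and ${}^g\lambda_j$ differ on $G_{e_i}\cap{}^gG_{e_j}$. A separated family remains separated if its members are replaced by conjugates. Let $s(G,V)$ be the largest size of a separated family.

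We quote two facts, both of which need $p$ to be odd. First, every irreducible Brauer character of a $p$-solvable group has exactly one $p$-rational lift (Isaacs \cite{I74}). Second, a $p$-special character that is irreducible modulo $p$ is linear (Navarro \cite[Lemma 2.1]{N11}). Now a primitive character is the product of a $p'$-special and a $p$-special character, and $p'$-special characters are $p$-rational. It follows, as in \cite{CL1}, that every lift has the form $(\alpha\lambda)^G$, where $W\le G$, the character $\alpha\in\Irr(W)$ is $p$-rational of $p'$-degree, and $\lambda\in\Lin(W)$.

\begin{lemma}\label{lifts}
If the $kG$-module $V$ affords $\varphi\in\IBr(G)$, then $m_\varphi\le|L_\varphi|\le s(G,V)$.
\end{lemma}

\begin{proof}
Let $e$ and $f$ be inducing, and put $D=G_e\cap G_f$. We first observe that
\begin{quote}
$(*)$\quad if lifts of the Brauer characters of $eV$ and $fV$ have a common constituent on $D$, then $ef\ne0$.
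\end{quote}
Indeed, there is then a nonzero $D$-homomorphism between lattices affording the lifts. After scaling, it reduces to a nonzero element of $eA^Df$, and Lemma \ref{link}(a) applies.

For $e$ of $p'$-rank, let $\alpha_e\in\Irr(G_e)$ be the $p$-rational lift of the Brauer character of $eV$. Each $(\alpha_e\lambda)^G$ with $\lambda\in\Lin(G_e)$ lies in $L_\varphi$. If $(\alpha_e\lambda)^G=(\alpha_e\mu)^G$, then Mackey's formula and $(*)$ give $\alpha_e\lambda=\alpha_e\mu$. Taking determinants gives $\lambda=\mu$. This proves the first inequality.

Now write the distinct lifts as $\chi_i=(\alpha_{e_i}\lambda_i)^G$. We claim that the pairs $(e_i,\lambda_i)$ are separated. Let $e=e_i$ and $f={}^ge_j$, and suppose that $ef\neq0$. The characters $\alpha_e^G$ and $\alpha_f^G$ are $p$-rational lifts of $\varphi$, so they are equal. By Mackey's formula, $\alpha_e$ and $\alpha_{f'}$ have a common constituent on $G_e\cap G_{f'}$ for some conjugate $f'$ of $f$. By $(*)$ and Lemma \ref{link}(b), the pair $(e,f')$ is conjugate to $(e,f)$. So $\alpha_e$ and $\alpha_f$ have a common constituent on $D$. If $\lambda_i$ and ${}^g\lambda_j$ agree on $D$, then Mackey's formula gives $[\chi_i,\chi_j]\ne0$, whence $i=j$.
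\end{proof}

We will use the Fong reduction in the following form.

\begin{lemma}\label{fong}
Let $\varphi\in\IBr(G)$ have vertex $Q$. There are a group $H$ with $\bO_{p'}(H)=1$ and a simple twisted $H$-module $U$, with vertex isomorphic to $Q$, such that:

{\rm(a)} $|L_\varphi|\le s(H,U)$ and $m(H,U)\le m_\varphi$;

{\rm(b)} if $H$ is a $p$-group, then the block of $\varphi$ is nilpotent;

{\rm(c)} if $Q$ is abelian or $Q\le\bO_{p',p}(G)$, then $U$ has vertex $\bO_p(H)$.
\end{lemma}

\begin{proof}
Repeated use of the Fong--Reynolds correspondence over $\bO_{p'}$ gives $T\le G$ and $\psi\in\IBr(T)$ such that $\psi^G=\varphi$, $|L_\psi|=|L_\varphi|$, and $\psi$ lies over a $T$-invariant character $\theta$ of $O=\bO_{p'}(T)$. Put $H=T/O$. Then $\psi$ is afforded by $Y\otimes U$, where $Y$ is a twisted $T$-module extending $\theta$ and $U$ is a simple twisted $H$-module. The associated isomorphism of character triples preserves the number of lifts (see \cite[Section 2]{CL2}). So Lemma \ref{lifts}, applied to a central $p'$-extension of $H$, gives $|L_\varphi|\le s(H,U)$.

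If $U$ is induced from a module of $p'$-dimension for $W/O$, then $\varphi$ is induced from a Brauer character of $p'$-degree of $W$. This completes (a). It also shows that the image in $H$ of some conjugate of $Q$ lying in $T$ is a vertex of $U$.

If $H$ is a $p$-group, then all blocks of $T$ are nilpotent. The Fong--Reynolds correspondence preserves source algebras \cite[Section 6.8]{L}, and hence nilpotency, so (b) holds. Finally, a vertex of $U$ contains $\bO_p(H)$, and $\bO_p(H)$ contains its own centralizer by the Hall--Higman lemma. This gives (c) when $Q$ is abelian. The other case follows from $T\cap\bO_{p',p}(G)\le\bO_{p',p}(T)$.
\end{proof}

\section{Gradings and a commuting variety}

In this section $V$ is a simple twisted $G$-module, and we count its systems of imprimitivity that are labelled by a given finite $G$-set $\Omega$.

An \emph{$\Omega$-grading} of $V$ is a $G$-equivariant map $F:\Omega\to A$ such that the $F(\omega)$ are pairwise orthogonal idempotents, possibly zero, with sum $1$. Let $\gamma(V,\Omega)$ be the number of $\Omega$-gradings. A nonzero value $F(\omega)$ is inducing, with stabilizer $G_\omega$, and the support of $F$ is a single orbit. Conversely, an inducing idempotent $e$ and a point $\omega\in\Omega^{G_e}$ define a grading, whose value at $\omega'$ is the sum of the distinct ${}^ge$ with $g\omega=\omega'$. A $G$-map $\Omega\to\Omega'$ sends gradings to gradings, by summing over its fibres.

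Part (a) of the next lemma is a form of \cite[Lemma 2.3]{CLN}.

\begin{lemma}\label{grad}
{\rm(a)} If $F$ and $F'$ are $\Omega$-gradings and $F(\omega)F'(\omega)\ne0$ for some $\omega$, then $F=F'$. Also, $\gamma(V,\Omega)\le|\Omega|$.

{\rm(b)} Let $\Omega\to\Omega'$ be a $G$-map, let $F'$ be an $\Omega'$-grading, and suppose that $e=F'(\omega')\ne0$. Then the $\Omega$-gradings with image $F'$ correspond bijectively to the gradings of the $G_e$-module $eV$ by the fibre over $\omega'$.

{\rm(c)} Let $C\lhd G$ act trivially on $\Omega$, and let $U$ be a simple summand of $V_C$, with inertia group $T$. Then $\gamma(V,\Omega)=\gamma(Y,\Omega)$, where $Y$ is the simple twisted $T/C$-module $\Hom_C(U,V)$.
\end{lemma}

\begin{proof}
In (a), Lemma \ref{link}(b) gives $F(\omega)F'(\omega')=0=F(\omega')F'(\omega)$ for $\omega'\ne\omega$. So $F(\omega)=F(\omega)F'(\omega)=F'(\omega)$, and $F=F'$. Thus for each $\omega$, the values at $\omega$ of the different gradings are orthogonal, and their ranks have sum at most $\dim V$. Summing over $\omega$ gives the inequality.

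In (b), the bijection is restriction to the fibre. In (c), every grading takes values in $A^C$. This algebra is a product of matrix algebras that $G$ permutes transitively, and projection onto the factor $\End_k(Y)$ is the required bijection.
\end{proof}

From now on, $\Lambda$ denotes a finite abelian $p$-group, written additively, on which $G$ acts. A \emph{$\Lambda$-torsor} is a $G$-set $\Omega$ with a regular action of $\Lambda$ such that $g(\omega+\delta)=g\omega+g\delta$. The proof of the next lemma is modelled on the usual proof that a faithful simple module of a $p$-solvable group has trivial first cohomology.

\begin{lemma}\label{torsor}
If $\Omega$ is a $\Lambda$-torsor, then $\gamma(V,\Omega)\le\gamma(V,\Lambda)$. Consequently, $\gamma(V,\Lambda)\le\gamma(V,\Lambda_1\oplus\Lambda/\Lambda_1)$ for every $G$-submodule $\Lambda_1$ of $\Lambda$.
\end{lemma}

\begin{proof}
We use induction on $|G|+|\Lambda|$. The kernel of the action on $\Omega$ acts trivially on $\Lambda$. By Lemma \ref{grad}(c), we may therefore assume that $G$ is faithful on $\Omega$. We may also assume that $G\ne1$.

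Suppose that $P=\bO_p(G)\ne1$. Since $P$ acts trivially on $A$, every $\Omega$-grading is supported on $\Omega^P$. This set is empty or is a torsor for $\Lambda^P<\Lambda$, and induction applies.

Otherwise $K=\bO_{p'}(G)\ne1$. By coprime action, $\Omega^K$ is a $\Lambda^K$-torsor, and there are isomorphisms of $G$-sets
$$\Omega\cong\Omega^K\times[\Lambda,K],\qquad \Lambda\cong\Lambda^K\times[\Lambda,K].$$
Here $[\Lambda,K]\ne0$ by faithfulness. Apply Lemma \ref{grad}(b) to both projections onto $[\Lambda,K]$, and compare the fibres by induction. This proves the first statement. The second follows in the same way, by projecting onto $\Lambda/\Lambda_1$.
\end{proof}

When $\Lambda$ is elementary abelian, define the $k$-space
$$E(V,\Lambda)=(\Lambda\otimes_{\F_p}A)^G\cong\Hom_G(V,\Lambda\otimes_{\F_p}V).$$
As $V$ is simple, we have $\dim E(V,\Lambda)\le\dim\Lambda$. The next result is the basic estimate of the paper.

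\begin{theorem}\label{bezout}
Let $\Lambda$ be elementary abelian, and suppose that $\dim E(V,\Lambda)\le n$ for an integer $n$. Let $d$ be the largest value of $\dim\Lambda^{G_e}$ over the inducing idempotents $e$. Then $d\le n$ and $\gamma(V,\Lambda)\le2^{n-d}p^d$. If $d<n$, then $\gamma(V,\Lambda)\le c\,p^n$.
\end{theorem}

\begin{proof}
Regard the elements of $E=E(V,\Lambda)$ as equivariant $\F_p$-linear maps $\xi:\Lambda^*\to A$, where $\Lambda^*$ is the dual of $\Lambda$. Let
$$\mathcal Y=\{\xi\in E\mid \xi(x)\xi(y)=\xi(y)\xi(x)\text{ for all }x,y\in\Lambda^*\}.$$
For each inducing idempotent $e$, the variety $\mathcal Y$ contains the subspace
$$E_e=\Big\{\sum_{g\in G/G_e}g\delta\otimes{}^ge\ \Big|\ \delta\in\Lambda^{G_e}\otimes k\Big\},$$
whose dimension is $\dim\Lambda^{G_e}$. By Lemma \ref{grad}(a), applied to the coset spaces of $G$, there are only finitely many $e$.

We claim that $\mathcal Y$ is the union of the $E_e$. For $\xi\in\mathcal Y$, the values of $\xi$ generate a commutative $G$-stable unital subalgebra $B$ of $A$. Then $J(B)V$ is a proper submodule of $V$, so $J(B)=0$. Thus $B$ is spanned by its primitive idempotents. Each of these is inducing, so they form the orbit of a single $e$, and $\xi\in E_e$.

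The irreducible components of $\mathcal Y$ are therefore certain subspaces $E_e$, say of dimensions $d_1,\dots,d_r\le d$. We have
\begin{equation}\label{kraft}
\sum_i2^{d_i}\le2^{n}.
\end{equation}
This is a standard form of B\'ezout's inequality (compare \cite[Section 12.3]{F}). To see it, give an irreducible variety $Z$ the weight $2^{\dim Z}\deg Z$. A quadric either contains $Z$, or meets it in components of dimension $\dim Z-1$ and total degree at most $2\deg Z$. So if we start with $E$ and impose the equations of $\mathcal Y$ one at a time, the total weight never increases.

Define $\sigma:\mathcal Y\to\mathcal Y$ by $(\sigma\xi)(x)=\xi(x)^p$. On $E_e$ this is the Frobenius map of $\Lambda^{G_e}\otimes k$. So a $\sigma$-stable subspace of $E_e$ of dimension $t$ has exactly $p^t$ fixed points. A grading $F$ gives the $\sigma$-fixed point $\sum_\delta\delta\otimes F(\delta)$ of $\mathcal Y$, and $F$ can be recovered from this point by taking simultaneous eigenspaces. Hence, by (\ref{kraft}),
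$$\gamma(V,\Lambda)\le|\mathcal Y^\sigma|\le\sum_ip^{d_i}\le(p/2)^d\,2^n .$$

If $d\le n-2$, this is at most $4p^{n-2}\le(2p-1)p^{n-2}$. Suppose that $d=n-1$. If only one component has dimension $n-1$, then (\ref{kraft}) gives
$$|\mathcal Y^\sigma|\le p^{n-1}+2p^{n-2}\le(2p-1)p^{n-2}.$$
Otherwise (\ref{kraft}) shows that $\mathcal Y$ is the union of two hyperplanes of $E$. They meet in a $\sigma$-stable subspace of dimension $n-2$, so $|\mathcal Y^\sigma|=2p^{n-1}-p^{n-2}$.
\end{proof}

\section{Theorem \ref{A} and related results}

In this section we treat modules with a normal vertex. This proves Theorem \ref{A}, and it is also the first case of the induction for Theorem \ref{B}.

\begin{theorem}\label{normal}
Let $V$ be a simple twisted $G$-module with vertex $Q\lhd G$, and write $|Q:Q'|=p^jm(G,V)$.

{\rm(a)} $s(G,V)\le(2/p)^j|Q:Q'|$.

{\rm(b)} If $\bO_{p'}(G)=1$ and $G\ne Q$, then $s(G,V)\le c\,|Q:Q'|$.
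\end{theorem}

\begin{proof}
Let $\Lambda=\Lin(Q)$, of order $p^n$. In a separated family $(e_i,\lambda_i)$, the restriction $\delta_i=(\lambda_i)_Q$ is fixed by $G_{e_i}$. So $e_i$ and $\delta_i$ define a $\Lambda$-grading $F_i$. If $F_i=F_l$, then $e_i=e_iF_l(\delta_i)$, so $e_i\cdot{}^ge_l\ne0$ for some $g$ with ${}^g\delta_l=\delta_i$. Since $Q$ is a Sylow $p$-subgroup of $G_{e_i}\cap{}^gG_{e_l}$, this forces $i=l$. Repeated use of Lemma \ref{torsor} now gives
$$s(G,V)\le\gamma(V,\Lambda)\le\gamma(V,\widetilde\Lambda),\qquad\text{where }\ \widetilde\Lambda=\bigoplus_{t\ge0}p^t\Lambda/p^{t+1}\Lambda .$$

The module $\widetilde\Lambda$ is elementary abelian of dimension $n$, so Theorem \ref{bezout} applies to it. If $e$ has $p'$-rank and $W=G_e$, then $W/Q$ is a $p'$-group, and so $|\widetilde\Lambda^W|=|\Lambda^W|=|\Lin(W)|$. Thus $p^d=m(G,V)$ and $n-d=j$, which proves (a).

For (b) it suffices to show that $j>0$. If $j=0$, then some $W$ as above centralizes $Q/Q'$, so a $p$-complement of $W$ centralizes $Q=\bO_p(G)$. The Hall--Higman lemma gives $W=Q$. Then $V$ is induced from the trivial subgroup of $G/Q$, contrary to $G\ne Q$.
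\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The lower bound is part of Lemma \ref{lifts}. Take $H$ and $U$ from Lemma \ref{fong}. Then $U$ has a normal vertex, and $|Q:Q'|=p^{j'}m(H,U)$ with $j'\ge j$. Theorem \ref{normal}(a) gives $|L_\varphi|\le(2/p)^{j}|Q:Q'|=2^jm_\varphi$.
\end{proof}

\begin{example}\label{ex1}
For every odd $p$ and every $j\ge1$, there is a Brauer character $\varphi$ of a solvable group, with normal abelian vertex $Q$, such that $|Q|=p^jm_\varphi$ and $|L_\varphi|=(2-\frac1p)^jm_\varphi$.
\end{example}

Let the dihedral group $D$ of order $8$ act on $\F_p^2$ through $D/\mathbf Z(D)\cong\{\mathrm{diag}(\pm1,\pm1)\}$. Let $\varphi_1$ be the irreducible Brauer character of degree $2$ of $G_1=\F_p^2\rtimes D$. It has one lift over the trivial character of $\F_p^2$. It has two lifts over each of the $p-1$ orbits of length $2$ in $\Irr(\F_p^2)$, and none over the orbits of length $4$. So it has $2p-1$ lifts.

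The character $\varphi=\varphi_1\times\dots\times\varphi_1$ of $G_1^j$ therefore has $(2p-1)^j$ lifts, and its vertex is $Q=\F_p^{2j}$. A subgroup $W$ from which $\varphi$ is induced has index dividing $2^j$. So $W$ acts on $Q$ as a group of at least $2^j$ diagonal sign matrices, and $|W:W'|_p\le p^j$. Equality holds when $W$ is the product of the centralizers of one axis in each factor. Thus $m_\varphi=p^j$.

\section{Vertices and multiplicity modules}

To handle an arbitrary vertex we must pass to local subgroups. In \cite{C} this is done with correspondences of Navarro that require odd order. We use Puig's multiplicity modules instead (see \cite{T}).

Let $V$ be a simple twisted $G$-module and let $M\lhd G$. Let $X$ be a vertex, and $S$ a corresponding source, of a simple summand of $V_M$. The pair $(X,S)$ is unique up to $G$-conjugacy. Let $N$ be the stabilizer in $\bN_G(X)$ of the isomorphism class of $S$. The summand $S$ of $V_X$ determines a simple quotient
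$$\pi:A^X\longrightarrow\bar A=\End_k(\bar V),$$
where $\dim\bar V$ is the multiplicity of $S$ in $V_X$. Then $\bar V$ is a twisted $N$-module on which $X$ acts trivially. Since $S$ has vertex $X$, the map $\pi$ kills $\Tr_Y^X(A^Y)$ for all $Y<X$. For $M=G$, part (a) below is the known simplicity of the defect multiplicity module of a simple module.

\begin{theorem}\label{local}
With this notation, the following hold.

{\rm(a)} $\bar V$ is simple.

{\rm(b)} $V$ and $\bar V$ have a common vertex $Q\le N$, and $Q\cap M=X$.

{\rm(c)} $s(G,V)\le s(N,\bar V)$.

{\rm(d)} For every $G$-set $\Omega$, the map $F\mapsto\pi\circ F|_{\Omega^X}$ is an injection from the $\Omega$-gradings of $V$ to the $\Omega^X$-gradings of $\bar V$.
\end{theorem}

\begin{proof}
(a) Put $H=N\cap M$. For $a\in A^X$, Mackey's formula gives
\begin{equation}\label{mackey}
\pi(\Tr_X^M(a))=\sum_{g\in\bN_M(X)/X}\pi({}^ga)\ \in\ \Tr_X^H(\bar A).
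\end{equation}
Let $I$ be the ideal of $A^X$ generated by the projections onto summands isomorphic to $S$. If $a\in I$, then only the terms with $g\in H$ survive in (\ref{mackey}). Since $\pi(I)=\bar A$, we obtain $\Tr_X^H(\bar A)\subseteq\pi(A^M)$.

Let $\mathcal U$ be the set of isomorphism types of simple summands $U$ of $V_M$ such that $S$ is a summand of $U_X$. Their vertices have order $|X|$, so $(X,S)$ is a vertex-source pair for each of them. Let $\epsilon\in A^M$ be the projection onto the sum of the corresponding homogeneous components. Then $\pi(\epsilon)=1$ and $\epsilon\in\Tr_X^M(A^X)$. By (\ref{mackey}), the ideal $\Tr_X^H(\bar A)$ of $\bar A^H$ contains $1$. It follows that $\bar V$ is projective as a twisted $H/X$-module, and that $\pi(A^M)=\bar A^H$. No simple factor of $\epsilon A^M$ is killed by $\pi$, so
$$\bar A^H\cong\epsilon A^M=\prod_{U\in\mathcal U}\End_k(\Hom_M(U,V)).$$
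A projective module for a group algebra is semisimple if its endomorphism ring is, because an indecomposable projective module maps onto its socle. Thus $\bar V_H$ is semisimple.

The vertex-source pairs of each $U$ are conjugate in $M$. Hence $N$ is transitive on $\mathcal U$, and the inertia groups satisfy $G_U=MN_U$. By Clifford's theorem, $N_U$ is irreducible on $\Hom_M(U,V)$. So $\bar A^H$ has no nonzero proper $N$-stable right ideal. But a nonzero proper $N$-submodule of $\bar V$ would be an $H$-summand, and the elements of $\bar A^H$ with image inside it would form such an ideal.

(b) Let $e$ be inducing of $p'$-rank, let $W=G_e$, and let $X_1$ be a Sylow $p$-subgroup of $W\cap M$. The simple summands of $(eV)_{W\cap M}$ are conjugate in $W$ and have $p'$-dimension, so they have vertex $X_1$. Let $S_1$ be a source of one of them. Since $V_M$ is a sum of modules induced from conjugates of $W\cap M$, we have $|X|\le|X_1|$. As $S_1$ is a summand of $V_{X_1}$, it follows that $(X_1,S_1)$ is a vertex-source pair of a simple summand of $V_M$. Replacing $e$ by a conjugate, we may assume that $(X_1,S_1)=(X,S)$.

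The indecomposable summands of $(eV)_X$ with vertex $X$ are the $\bN_W(X)$-conjugates of $S$, and each has multiplicity equal to the rank of $\pi(e)$. The other summands have dimension divisible by $p$. Therefore
$$\dim eV\equiv|\bN_W(X):N\cap W|\cdot\operatorname{rank}\pi(e)\cdot\dim S\pmod p .$$
By the Frattini argument, $p\nmid|W:\bN_W(X)|$. Hence both $|W:N\cap W|$ and the rank of $\pi(e)$ are prime to $p$. The distinct $N$-conjugates of $e$ have nonzero orthogonal images under $\pi$. So $\pi(e)$ is inducing of $p'$-rank, with stabilizer $N\cap W$. A Sylow $p$-subgroup $Q$ of $N\cap W$ now satisfies (b).

(c) Take a separated family $(e_i,\lambda_i)$, and conjugate each member as in (b). We claim that the idempotents $\pi(e_i)$, with the restrictions of the $\lambda_i$, form a separated family for $\bar V$. Suppose that $i\ne j$, $g\in N$ and $\pi(e_i)\cdot{}^g\pi(e_j)\ne0$. Then $e_i\cdot{}^ge_j\ne0$, so $\lambda_i$ and ${}^g\lambda_j$ differ on $D=G_{e_i}\cap{}^gG_{e_j}$. By Lemma \ref{link}(b), $N\cap D$ contains a vertex of $\bar V$. This vertex has order $|Q|=|G_{e_i}|_p$, so it is a Sylow $p$-subgroup of $D$. Thus the two characters differ on $N\cap D$.

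(d) The sum of the values of $F$ on a nontrivial $X$-orbit is a trace from a proper subgroup of $X$, so $\pi$ kills it. Hence $\pi\circ F|_{\Omega^X}$ is a grading. If $F$ and $F'$ have the same image, then $F(\omega)F'(\omega)\ne0$ for some $\omega$, and Lemma \ref{grad}(a) gives $F=F'$.
\end{proof}

\begin{corollary}\label{sub}
Let $V$ have vertex $Q$, and let $\Lambda_1$ be a $G$-submodule of $\Lambda$. If $\gamma(V,\Lambda)>c\,|\Lambda^Q|$, then there is an inducing idempotent $e$ such that the $G_e$-module $eV$ satisfies $\gamma(eV,\Lambda_1)>c\,|\Lambda_1^Q|$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{local}(d) with $M=G$ and $X=Q$. If a $\Lambda/\Lambda_1$-grading of $V$ is the image of a $\Lambda$-grading, then the corresponding grading of $\bar V$ is supported on the image of $\Lambda^Q$. By Lemma \ref{grad}(a), there are at most $|\Lambda^Q|/|\Lambda_1^Q|$ such gradings. So one of them is the image of more than $c\,|\Lambda_1^Q|$ gradings by $\Lambda$. Now use Lemmas \ref{grad}(b) and \ref{torsor}.
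\end{proof}

\section{The upper bound}

In this section we prove Theorem \ref{B}. Passing to a local subgroup loses too much when that subgroup is a $p$-group. The next theorem will deal with this case.

\begin{theorem}\label{pnil}
Let $G=K\rtimes Q$, where $K$ is a $p'$-group and $Q$ is a $p$-group, and let $V$ be a twisted $G$-module with $V_K$ simple. If $\gamma(V,\Lambda)>c\,|\Lambda^Q|$, then $V_K$ is induced from a subgroup of $\bC_K(\Lambda)$.
\end{theorem}

\begin{proof}
We begin with two remarks. First, $p\nmid\dim V$. So $Q$ is a vertex, and every inducing idempotent has a conjugate $e$ with $G_e=K_eQ$. For such $e$, the module $V_K$ is induced from $(eV)_{K_e}$, which is therefore simple. Second, a $Q$-invariant subgroup $K_0\le K$ that centralizes $\Lambda^Q$ must centralize $\Lambda$, since $Q$ has no nonzero fixed point on the $p$-group $[\Lambda,K_0]$.

Take a counterexample with $|G|+|\Lambda|$ minimal, and write $|\Lambda^Q|=p^n$. Clearly $K\ne1$.

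\medskip\noindent\textbf{Step 1.} $\bC_K(\Lambda)=1$.

\medskip
Suppose that $C=\bC_K(\Lambda)\ne1$. The number of homogeneous components of $V_C$ is prime to $p$, so we may choose $U$ in Lemma \ref{grad}(c) to be $Q$-stable. The module $\Hom_C(U,V)$ is simple for $K_U/C$. By minimality it is induced from the trivial subgroup, so $K_U=C$. Then $V_K$ is induced from $C$, a contradiction.

\medskip\noindent\textbf{Step 2.} If $\Lambda_1<\Lambda$ is a $G$-submodule, then $V_K$ is induced from a subgroup of $\bC_K(\Lambda_1)$. Also, $\Lambda$ is elementary abelian.

\medskip
Take $e$ from Corollary \ref{sub}, conjugated so that $Q\le G_e$. The first statement follows by applying minimality to $G_e$, $eV$ and $\Lambda_1$. By coprime action, $K$ is faithful on $\{\delta\in\Lambda\mid p\delta=0\}$, so this submodule cannot be proper.

\medskip\noindent\textbf{Step 3.} $\Lambda_K$ is not homogeneous.

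\medskip
Suppose that it is. Then the centre $\F$ of the image of $\F_pK$ in $\End(\Lambda)$ is a field. Let $X$ be the kernel of the action of $Q$ on $\F$, and put $D=\bC_K(X)$. Apply Theorem \ref{local} with $M=KX$. The simple module $V_M$ has vertex $X$, and by part (b) we can choose its source so that $Q\le N$. Since $D\le N\le\bN_G(X)=DQ$, we have $N=DQ$. The module $\bar V$ has the Sylow subgroup $Q$ as a vertex. So it has $p'$-dimension, and $\bar V_D$ is simple.

Both $\Lambda^X$ and $(\Lambda^X\otimes_{\F_p}\bar A)^D$ are $\F$-spaces on which $Q/X$ acts semilinearly, and $Q/X$ is faithful on $\F$. By Galois descent,
$$\dim E(\bar V,\Lambda^X)=\frac{\dim_k(\Lambda^X\otimes\bar A)^D}{|Q:X|}\le\frac{\dim_{\F_p}\Lambda^X}{|Q:X|}=n .$$
By Theorem \ref{local}(d), $\gamma(\bar V,\Lambda^X)>c\,p^n$. So Theorem \ref{bezout} gives an inducing idempotent $e$ of $\bar V$ whose stabilizer fixes an $n$-dimensional subspace of $\Lambda^X$. We may take this stabilizer to be $D_eQ$. Then $D_e$ centralizes $\Lambda^Q$, so $D_e=1$ by the second remark and Step 1. Thus $\bar V_D$ is induced from the trivial subgroup, and $D=1$.

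By the Glauberman correspondence, $X$ now fixes no nontrivial irreducible character of $K$. But the absolutely irreducible constituents of $\Lambda_K$ are nontrivial. They are distinguished by the embeddings $\F\to k$ through which $\F$ acts, so $X$ fixes each of them. This is a contradiction.

\medskip\noindent\textbf{Step 4.} For every simple $\F_pK$-submodule $Y$ of $\Lambda$, the module $V_K$ is induced from a subgroup of $\bC_K(Y)$.

\medskip
Let $\Lambda_0$ be the homogeneous component of $\Lambda_K$ containing $Y$. Any simple $G$-submodule of $\sum_{q\in Q}q\Lambda_0$ contains a copy of $Y$. By Step 2 we may therefore assume that $\Lambda$ is simple. Then $\Lambda=\bigoplus_{q\in Q/Q_0}q\Lambda_0$, where $Q_0$ is the stabilizer of $\Lambda_0$ in $Q$, and $Q_0<Q$ by Step 3.

Projection onto $\Lambda_0$ sends a $\Lambda$-grading $F$ of $V$ to a $\Lambda_0$-grading $F_0$ of $V_{KQ_0}$. This map is injective, since
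$$F\Big(\sum_qq\delta_q\Big)=\prod_q{}^q\big(F_0(\delta_q)\big)\qquad(\delta_q\in\Lambda_0).$$
As $|\Lambda_0^{Q_0}|=|\Lambda^Q|$, minimality applies to $KQ_0$ and $\Lambda_0$, and gives the claim.

\medskip\noindent\textbf{Step 5.} The final contradiction.

\medskip
By Step 4, the $K$-module $\Lambda\otimes V$ is a sum of copies of $V_K$. So if $\Gamma=\Hom_K(V,\Lambda\otimes V)$, then $\Gamma\otimes V\cong\Lambda\otimes V$ as $kQ$-modules. Tensoring with $V^*$ gives $\Gamma\otimes A\cong\Lambda\otimes A$.

Now $A$ is a direct factor of the group algebra of a central $p'$-extension of $K$. So it is a permutation $kQ$-module, and its dimension is prime to $p$. For $R\le Q$ we may thus write $A_R\cong k^a\oplus\bigoplus_ik[R/R_i]$, with $a\ge1$ and all $R_i<R$. Taking fixed points,
$$a\dim\Gamma^R+\sum_i\dim\Gamma^{R_i}=a\dim\Lambda^R+\sum_i\dim\Lambda^{R_i}.$$
Induction on $|R|$ gives $\dim\Gamma^R=\dim\Lambda^R$. In particular, $\dim E(V,\Lambda)=\dim\Gamma^Q=n$.

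By Theorem \ref{bezout}, there is an inducing idempotent $e$ with $G_e=K_eQ$ that centralizes $\Lambda^Q$. Then $K_e$ centralizes $\Lambda$, and $V_K$ is induced from $K_e$. So we did not have a counterexample.
\end{proof}

\begin{theorem}\label{main}
Suppose that $\bO_{p'}(G)=1$ and that $G$ is not a $p$-group. If $V$ is a simple twisted $G$-module with vertex $Q$, then $s(G,V)\le c\,|Q:Q'|$.
\end{theorem}

\begin{proof}
We use induction on $|G|$. Let $P=\bO_p(G)$, so that $\bC_G(P)\le P\le Q$. By Theorem \ref{normal}(b) we may assume that $P<Q$. Choose a chief factor $M/M_0$ of $G$ with $P\le M_0$ and $Q\cap M_0=P<Q\cap M$. Then $M/M_0$ is a $p$-group. Apply Theorem \ref{local} to $M$, choosing $(X,S)$ so that $Q$ is the common vertex in part (b). Thus $X=Q\cap M$.

\medskip\noindent\textbf{Step 1.} We may assume that $N=Q$.

\medskip
Since $X>P$, we have $N<G$. Since $P\le N$, we have $\bO_{p'}(N)=1$. If $N$ is not a $p$-group, the result follows by induction from Theorem \ref{local}(c). If $N$ is a $p$-group, then $\bar V$ is one-dimensional, and its vertex $Q$ equals $N$.

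\medskip\noindent\textbf{Step 2.} $K=M_0/P$ is a $p'$-group, and $\bC_K(X)=1$.

\medskip
The group $\bN_{M_0}(X)$ centralizes $X/P$, and $P$ acts trivially on $S$. So $\bN_{M_0}(X)\le N\cap M_0=P$, which gives $\bC_K(X)=1$. As $X$ normalizes a Sylow $p$-subgroup of $K$, that subgroup must be trivial.

\medskip\noindent\textbf{Step 3.} $G=M_0Q$ and $\bN_G(Q)=Q$.

\medskip
The subgroup $M_0X$ is subnormal in $G$, so $V_{M_0X}$ is semisimple. If the $K$-constituents of a simple summand are not $X$-stable, then its restriction to $X$ is induced from a proper subgroup. By Step 2 and the Glauberman correspondence, applied in the central extension of $K$, at most one isomorphism type of constituent of $V_K$ is $X$-stable. The remaining simple summands of $V_{M_0X}$ are copies of its unique extension.

The endomorphism algebra of this extension is a permutation $kX$-module, as in Step 5 above. By Dade's theorem on endo-permutation modules (see \cite[Section 28]{T}), its indecomposable $kX$-summands with vertex $X$ are all isomorphic. Hence $S$ is the only indecomposable summand of $V_X$ with vertex $X$, up to isomorphism, and so $\bN_G(X)=N=Q$.

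It follows that $\bN_M(X)=X$, so $X$ is a Sylow $p$-subgroup of $M$ and $M=M_0X$. The Frattini argument gives $G=M_0Q$. Finally, $\bN_G(Q)\le\bN_G(X)=Q$.

\medskip\noindent\textbf{Step 4.} Let $\Lambda=[\Lin(P),K]$. Then $\gamma(V,\Lambda)\le c\,|\Lambda^Q|$.

\medskip
We now have $G/P=K\rtimes Q/P$ with $K\ne1$. The vertex $Q$ is a Sylow $p$-subgroup, so $V$ has $p'$-dimension and $V_K$ is simple. Since $\bC_G(P)\le P$, coprime action shows that $K$ is faithful on $\Lambda$. As $V_K$ is not induced from the trivial subgroup, Theorem \ref{pnil} gives the claim.

\medskip\noindent\textbf{Step 5.} Let $\rho:\Lin(Q)\to\Lambda^Q$ be restriction to $P$, followed by the projection of $\Lin(P)=\Lambda\times\Lin(P)^K$ onto $\Lambda$. Then $\rho$ is surjective.

\medskip
Let $H$ be a $p$-complement of $M_0$. The Frattini argument gives $Q=P\,\bN_Q(H)$, and we have $P\cap\bN_Q(H)=\bC_P(H)$. Every $\mu\in\Lambda$ is trivial on $\bC_P(H)$. So if $\mu\in\Lambda^Q$, then $xy\mapsto\mu(x)$, for $x\in P$ and $y\in\bN_Q(H)$, is a linear character of $Q$ extending $\mu$.

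\medskip\noindent\textbf{Step 6.} $s(G,V)\le c\,|Q:Q'|$.

\medskip
Since $Q$ is a self-normalizing Sylow subgroup, it fixes at most one point of any transitive $G$-set. Take a separated family $(e_i,\lambda_i)$, conjugated so that $Q\le G_{e_i}$ for all $i$. By Lemma \ref{link}(b), the conjugates $f$ of $e_j$ with $e_if\ne0$ form a single $G_{e_i}$-orbit, of length prime to $p$. So $Q$ fixes one of them, and that one must be $e_j$. Thus $e_ie_j\ne0$ for all $i$ and $j$. Hence the characters $\delta_i=(\lambda_i)_Q$ are distinct.

Each $\rho(\delta_i)$ is fixed by $G_{e_i}$, so together with $e_i$ it defines a $\Lambda$-grading. It is the only $Q$-fixed point in the support of that grading. By Step 4, the $\rho(\delta_i)$ therefore take at most $c\,|\Lambda^Q|$ values. By Step 5, each value is taken at most $|Q:Q'|/|\Lambda^Q|$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $H$ and $U$ from Lemma \ref{fong}. The block of $\varphi$ is not nilpotent, so $H$ is not a $p$-group. By Theorem \ref{main}, $|L_\varphi|\le s(H,U)\le c\,|Q:Q'|$. The last assertion is the following example.
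\end{proof}

\begin{example}
For every odd $p$, there are a group $G$ of odd order and $\varphi\in\IBr(G)$, in a non-nilpotent block, such that $|Q:Q'|=p^3$ and $|L_\varphi|=2p^2-p$.
\end{example}

Let $r$ be a prime divisor of $(p^p-1)/(p-1)$. This number is odd and prime to $p-1$, so $r$ is odd and $p$ has order $p$ modulo $r$. Let $R=\langle a_1,a_2\rangle$ be extraspecial of order $r^3$ and exponent $r$, with centre $Z$. Put $q_1=p$ and $q_2=p^{p-1}$. Then $a_i\mapsto a_i^{q_i}$ defines an automorphism $t$ of $R$ of order $p$ that centralizes $Z$.

Let $P_1$ and $P_2$ be copies of the additive group of $\F_{p^p}$. Let $a_i$ act on $P_i$ as multiplication by an element of order $r$, and trivially on the other copy. Let $t$ act on $P_i$ by $x\mapsto x^{q_i}$. Set
$$G=(P_1\times P_2)\rtimes(R\rtimes\langle t\rangle),\qquad W_i=P_1P_2\langle a_i,t\rangle\times Z .$$

Fix a faithful $\zeta\in\Irr(Z)$, and let $\alpha_i=1\times\zeta\in\Irr(W_i)$. Both characters $\alpha_i^G$ are trivial on $P_1P_2$, and both restrict to the irreducible character of $R$ over $\zeta$. So they lift the same $\varphi\in\IBr(G)$, which has vertex $Q=P_1P_2\langle t\rangle$. Since $|P_i:[P_i,t]|=p$, we have $|Q:Q'|=p^3$ and $|\Lin(W_i)|=p^2$.

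By the proof of Lemma \ref{lifts}, for each $i$ the $p^2$ lifts $(\alpha_i\lambda)^G$ with $\lambda\in\Lin(W_i)$ are distinct. All of them have $P_i$ in their kernels, and exactly $p$ of them have $P_1P_2$ in their kernels. So $|L_\varphi|\ge2p^2-p$. Since $\bO_{p'}(G)=Z$ is central, Lemma \ref{lifts} and Theorem \ref{main} give the reverse inequality. As $|L_\varphi|<|Q:Q'|$, the block is not nilpotent.

\medskip
We close with the limits of these results. Theorem \ref{B} fails without $p$-solvability: for $p=5$, the Brauer character of degree $3$ of $A_5$ has two lifts and a vertex of order $5$, and $2>9/5$.

Our arguments do not cover $p=2$, since both Lemma \ref{lifts} and Theorem \ref{bezout} use that $p$ is odd. If Theorem \ref{B} holds for $p=2$, then it is again sharp, because the irreducible $2$-Brauer character of degree $2$ of $\mathrm{GL}_2(3)$ has vertex $Q_8$ and three lifts. We also do not know whether Theorem \ref{A} holds for every vertex, or whether its factor $2^j$ can be lowered to the value $(2-\frac1p)^j$ of Example \ref{ex1}.

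\begin{thebibliography}{99}

\bibitem{BP} M. Brou\'e and L. Puig, A Frobenius theorem for blocks, Invent. Math. 56 (1980), 117--128.

\bibitem{C} J. P. Cossey, Bounds on the number of lifts of a Brauer character in a $p$-solvable group, J. Algebra 312 (2007), 699--708.

\bibitem{CL1} J. P. Cossey and M. L. Lewis, Counting lifts of Brauer characters, arXiv:1007.3011.

\bibitem{CL2} J. P. Cossey and M. L. Lewis, Counting characters in blocks of solvable groups with abelian defect group, arXiv:1112.3819.

\bibitem{CLN} J. P. Cossey, M. L. Lewis and G. Navarro, The number of lifts of a Brauer character with a normal vertex, J. Algebra 328 (2011), 484--487.

\bibitem{F} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{I74} I. M. Isaacs, Lifting Brauer characters of $p$-solvable groups, Pacific J. Math. 53 (1974), 171--188.

\bibitem{I18} I. M. Isaacs, \emph{Characters of Solvable Groups}, Amer. Math. Soc., 2018.

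\bibitem{JW} P. Jin and L. Wang, Lifts of Brauer characters in characteristic two, arXiv:2301.12408.

\bibitem{L} M. Linckelmann, \emph{The Block Theory of Finite Group Algebras}, Vol. II, Cambridge University Press, 2018.

\bibitem{N98} G. Navarro, \emph{Characters and Blocks of Finite Groups}, Cambridge University Press, 1998.

\bibitem{N11} G. Navarro, Modularly irreducible characters and normal subgroups, Osaka J. Math. 48 (2011), 329--332.

\bibitem{T} J. Th\'evenaz, \emph{$G$-Algebras and Modular Representation Theory}, Oxford University Press, 1995.

\bibitem{ZCJ} J. Zhang, X. Chang and P. Jin, Counting lifts of irreducible Brauer characters, arXiv:2502.05771.

\end{thebibliography}

\end{document}
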